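\documentclass{svjour3}
\usepackage{amsmath,amssymb}
\journalname{Gen. Relat. Grav.}
\begin{document}

\title{Boson stars of prescribed mass and radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The self-interaction of a scalar dark matter field is not known. It has
therefore been proposed to prescribe a boson star first and to deduce the
potential afterwards. We solve this inverse problem for ground states of the
Einstein-Klein-Gordon equations with a cosmological constant $\Lambda$. A
static spherical geometry is shown to be a limit of exact boson stars if and
only if $p_r\ge p_\perp$ and the redshifted value of $\rho+p_\perp$ is
non-negative and non-increasing. For every $\Lambda\ge0$ we then find all
masses $M$ and radii $b$ that occur. They fill the range
$0<M/b<C(\Lambda b^2)$, where for $\Lambda b^2<1$ the function $C$ is the
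limiting compactness of fluid spheres with $p=\rho-\rho_0$. No potential,
whatever its sign, allows any other pair, and every pair in this range is
realized by a smooth exact solution with a non-negative potential. The
Vaidya-Tikekar model used earlier for this purpose is shown not to be a
solution for any potential.
\keywords{Boson star \and Einstein-Klein-Gordon equation \and Inverse problem
\and Cosmological constant \and Dark matter.}
\end{abstract}

\section{Introduction}

Self-gravitating states of a complex scalar field were first studied by
Kaup~\cite{Kaup} and by Ruffini and Bonazzola~\cite{RB}. They have since been
considered as dark compact objects and as galactic halos (see
Ref.~\cite{SM} for a review). Their properties depend strongly on the
self-interaction. Colpi {\em et al}~\cite{Colpi} found that a strong quartic
term makes the field behave like a perfect fluid, and Friedberg {\em et
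al}~\cite{FLP} found that a degenerate vacuum produces very compact stars with
a thin wall.

Since the potential is unknown, Sharma, Karmakar and Mukherjee~\cite{SKM}
proposed to start from the mass and the radius, in the presence of a
cosmological constant. They took an anisotropic fluid sphere of
Vaidya-Tikekar type~\cite{VT} and fitted a quartic potential to it. The field
equations are then satisfied only to the accuracy of the fit, and the scalar
field does not vanish at the surface. Two questions also remain open in that
work: which geometries can be produced by a scalar field, and for which masses
and radii a potential exists at all. For a static real scalar, potentials can
be read off from the geometry by quadratures~\cite{BL}. The complex case is
harder because the field itself enters the stresses, as well as its gradient.

Later work has dealt with particular families of potentials. Hartmann {\em et
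al}~\cite{HKKS} computed boson stars with a true surface for a V-shaped
potential and either sign of $\Lambda$. McKeever {\em et al}~\cite{MGLY}
developed an anisotropic fluid model of massive boson stars. Bo\v{s}kovi\'c
and Barausse~\cite{BB} argued, from numerical and semi-analytical solutions
with $\Lambda=0$, that solitonic stars approach the compactness limit of causal
fluids; see also Refs.~\cite{CMMO,CD,PS}. For fluids that limit is associated
with the equation of state $p=\rho-\rho_0$. Its numerical value is
$M/b\simeq0.3636$~\cite{FSYN}, or $0.354$ on the stable branch~\cite{UV}. The
variational treatment of fluids goes back to Rhoades and Ruffini~\cite{RR} and
was recently extended by Sun and Lattimer~\cite{SL}. These arguments do not
cover a scalar field, whose pressure is anisotropic and whose density need be
neither monotonic nor positive. The last point matters, since fluid cores of
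negative energy allow any compactness below that of a black hole~\cite{ABGP}.
For $\Lambda>0$ there are Buchdahl-type inequalities~\cite{Boh,AB}, but they
also rest on assumptions about the density or on energy conditions.

In the present work we answer both questions for ground states. We first
characterize the geometries that can be approximated by exact solutions, and
show how to keep $M$, $b$ and $\Lambda$ exactly at prescribed values. We then
prove that, for $\Lambda\ge0$, a potential exists if and only if
\begin{equation}
\Lambda b^2<3\quad\text{and}\quad 0<M/b<C(\Lambda b^2).\label{main}
\end{equation}
For $0\le\ell<1$, $C(\ell)$ is the supremum of $M/b$ over regular fluid spheres
with $p=\rho-\rho_0$ and $\Lambda b^2=\ell$. For $1\le\ell<3$ we set
$C(\ell)=(1-\ell/3)/2$, the value at which the surface meets a horizon. The
proof of necessity uses no energy condition. The proof of sufficiency gives a
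non-negative potential, and the solutions involve no fit and no fluid or
thin-wall approximation.

Section 2 reduces the field equations, gives the formula for the potential and
treats the centre and the surface. Section 3 contains the two theorems and
their proofs. Section 4 compares them with the earlier model and lists what is
left open.

\section{Boson star configuration}

We set $c=1$, absorb $8\pi G$ into the energy-momentum tensor and measure mass
as a length. Thus $G_{ij}+\Lambda g_{ij}=T_{ij}$, with
\begin{equation}
T_{ij}=\Phi_i^*\Phi_j+\Phi_i\Phi_j^*
-g_{ij}\left[g^{mn}\Phi_m^*\Phi_n+V(|\Phi|)\right].
\end{equation}
We take $\Phi=\phi(r)e^{-i\omega t}$ with $\omega>0$, and
\begin{equation}
ds^2=-N^2dt^2+Y^{-2}dr^2+r^2d\Omega^2,\qquad N(r),\,Y(r)>0.\label{metric}
\end{equation}
With a prime denoting $d/dr$, the Einstein equations are
\begin{align}
\rho&\equiv\frac{1-Y^2}{r^2}-\frac{2YY'}{r}-\Lambda
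=\frac{\omega^2\phi^2}{N^2}+Y^2\phi'^2+V,\label{E1}\\
p_r&\equiv\frac{2Y^2N'}{rN}-\frac{1-Y^2}{r^2}+\Lambda
=\frac{\omega^2\phi^2}{N^2}+Y^2\phi'^2-V,\label{E2}\\
p_\perp&\equiv Y^2\Big(\frac{N''}{N}+\frac{N'}{rN}\Big)
+YY'\Big(\frac{N'}{N}+\frac1r\Big)+\Lambda
=\frac{\omega^2\phi^2}{N^2}-Y^2\phi'^2-V.\label{E3}
\end{align}
The left-hand equalities define $\rho$, $p_r$ and $p_\perp$ for any metric
(\ref{metric}).

By a {\em ground state} of mass $M$ and radius $b$ we mean a $C^2$ solution
with a regular centre, in which $\phi$ is positive and non-increasing for $r<b$
and zero for $r\ge b$. The potential may be any $C^1$ function on $[0,\infty)$
that vanishes together with its derivative at $\phi=0$. The exterior is then
the Schwarzschild-de Sitter metric, $Y^2=1-2M/r-\Lambda r^2/3$ with
$N\propto Y$. A constant factor in $N$ can be absorbed into $t$ and $\omega$,
and we fix it by $N(0)=1$. A rescaling of all lengths maps ground states to
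ground states, with a rescaled potential.

Let a dot denote $d/d\tau=rY\,d/dr$, and introduce
\begin{equation}
u=Y\Big(1-\frac{rN'}{N}\Big),\quad S=\frac rN,\quad
h=\frac{N^2}{2}(\rho+p_\perp),\quad w=\frac{r^2}{2}(p_r-p_\perp),\quad P=hS^2.
\end{equation}
These quantities do not depend on $\Lambda$. The definitions of $\rho$, $p_r$
and $p_\perp$ become
\begin{equation}
\dot u=1+u^2-2uY-2P,\qquad \dot Y=Y^2-uY-P-w,\qquad \dot S=uS,\label{sys}
\end{equation}
together with
\begin{equation}
r^2(p_r-\Lambda)=\Pi\equiv3Y^2-2uY-1.
\end{equation}
The radius is recovered from $\dot r=rY$. Differentiating $\Pi$, we obtain
\begin{equation}
r^2\frac{d}{d\tau}\Big(\frac{\Pi}{r^2}\Big)=-2P(Y-u)-(6Y-2u)w.\label{tov}
\end{equation}

\subsection{Determination of the potential}

For a scalar field, Eqs.~(\ref{E1})-(\ref{E3}) give
\begin{equation}
h=\omega^2\phi^2,\qquad w=\dot\phi^2.\label{hw}
\end{equation}
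Conversely, choose $\omega$ and a profile $\phi(\tau)$ with $\dot\phi<0$, and
solve Eq.~(\ref{sys}) with the sources (\ref{hw}). Then
\begin{equation}
V=\frac{P+w-\Pi}{r^2}-\Lambda\label{V}
\end{equation}
is a single-valued function of $\phi$, and Eqs.~(\ref{E1})-(\ref{E3}) hold.
Differentiating Eq.~(\ref{V}) and using Eq.~(\ref{tov}), we find
\begin{equation}
\ddot\phi+(2Y-u)\dot\phi+\omega^2S^2\phi=\frac{r^2}{2}\frac{dV}{d\phi},
\label{KG}
\end{equation}
which is the Klein-Gordon equation. Every decreasing profile thus generates an
exact solution.

Eq.~(\ref{hw}) also shows that the two metric functions cannot be chosen
independently. In the model of Ref.~\cite{SKM} one has
\begin{equation}
Y^2=\frac{1-r^2/R_0^2}{1+kr^2/R_0^2},\qquad
p_r-p_\perp=\frac{\alpha k^2r^2}{R_0^4(1+kr^2/R_0^2)^2},\qquad k,\alpha>0,
\end{equation}
and $N$ is a linear combination of the sines and cosines of $(\beta\pm1)\zeta$.
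Here $\beta^2=k(1+\alpha)+2$ and $\cos^2\zeta=k(1-r^2/R_0^2)/(k+1)$.

\begin{proposition}\label{nogo}
This metric does not satisfy Eqs.~(\ref{E1})-(\ref{E3}) on any interval of
$r$, for any $V$, $\omega$ and $\Lambda$.
\end{proposition}

\begin{proof}
The second of Eqs.~(\ref{hw}) gives $\phi=\phi_0\pm\sqrt{\alpha k/2}\,\zeta$.
The first would then require
\[
h\sin^4\zeta=\omega^2\big(\phi_0\pm\sqrt{\alpha k/2}\,\zeta\big)^2\sin^4\zeta.
\]
Computed from the metric, the left side is a polynomial in $\cos\zeta$,
$\sin\zeta$, $N$ and $dN/d\zeta$. It is therefore an entire function of
$\zeta$, bounded on the real axis. The right side is entire and unbounded on
the real axis, so the two cannot agree on an interval.\qed
\end{proof}

\subsection{Boundary conditions}

(1) At a regular centre $\tau\to-\infty$ and $(u,Y,P)\to(1,1,0)$. We fix the
origin of $\tau$ by $Se^{-\tau}\to1$, and regard $h$ and $w$ as given functions
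of $\tau$. In terms of $a_+=u-2Y+1$ and $a_-=u+Y-2$, Eq.~(\ref{sys}) takes the
integral form
\begin{equation}
\begin{gathered}
a_+=e^{2\tau}\Big[a_0+\int_{-\infty}^\tau e^{-2s}(2w+Q_+)\,ds\Big],\qquad
a_-=\int_{-\infty}^\tau e^{s-\tau}(Q_--3hS^2-w)\,ds,\\
S=e^\tau\exp\int_{-\infty}^\tau(u-1)\,ds.
\end{gathered}\label{centre}
\end{equation}
Here $Q_\pm$ are quadratic forms in $(a_+,a_-)$, and $a_0$ is a free constant.
We write $W(\tau)=\int_{-\infty}^\tau e^{-2s}w\,ds$.

\begin{lemma}\label{cont}
Let $h$ be bounded, $w\ge0$ and $W$ finite. For each $a_0$, Eq.~(\ref{centre})
has a unique solution with $a_\pm=O(e^{2\tau})$. Suppose that it exists for
$\tau\le\tau_2$. Let $W_j\to W$ uniformly, and let $h_j\to h$ boundedly,
locally in $L^1$, and uniformly near $-\infty$. Then for large $j$ the
solutions with the same $a_0$ exist for $\tau\le\tau_2$, and
$e^{-2\tau}a_\pm$ and $e^{-\tau}S$ converge uniformly. If $h$ and
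$e^{-4\tau}w$ are smooth functions of $\xi=e^{2\tau}$ near $\xi=0$, the metric
is smooth at the centre.
\end{lemma}

\begin{proof}
After $S$ is eliminated, Eq.~(\ref{centre}) is a contraction for the norm
$\sup e^{-2\tau}|a_\pm|$ on a half-line $\tau\le\tau_0$ with $\tau_0$
sufficiently negative. An integration by parts shows that $w$ enters only
through $W$, continuously in the uniform norm. For $\tau\ge\tau_0$ we use
$Y+\int w\,d\tau$ as the unknown and apply Gronwall's inequality.

For the last claim put $a_+=\xi(a_0+\xi X_1)$,
$a_-=\xi(-h|_{\xi=0}+\xi X_2)$ and $S^2=\xi(1+\xi X_3)$. This gives
\[
\xi\,dX/d\xi+LX=G_0(\xi)+\xi G_1(\xi,X),
\]
with smooth $G_0$, $G_1$ and a constant matrix $L$ of eigenvalues $1$, $5/2$,
$1$. When the eigenvalues have positive real parts, such a system has a unique
bounded solution near $\xi=0$, and it is smooth~\cite{RS}. Hence $N$ and $Y$
are smooth functions of $r^2$.\qed
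\end{proof}

(2) In the exterior $uY=1-3M/r$ and $\Pi=-\Lambda r^2$. If the sources $h$ and
$w$ are switched off at the radius $r$, the solution therefore continues as a
vacuum metric whose mass and cosmological constant are
\begin{equation}
\mathcal M(r)=\frac r3(1-uY),\qquad \mathcal L(r)=-\frac{\Pi}{r^2}.
\end{equation}
From Eq.~(\ref{sys}),
\begin{equation}
3\dot{\mathcal M}=r\left[P(u+2Y)+uw\right].\label{Mdot}
\end{equation}
Suppose that $P>0$ and $w\ge0$ inside the star. Then $\mathcal M$ increases
where $u\ge0$, and it is positive by definition where $u\le0$. It vanishes at
the centre, so $\mathcal M>0$ for $r>0$. In particular every ground state has
$M>0$.

\section{Analytical results}

\subsection{Admissible geometries}

A fluid sphere has no reason to satisfy the two equations (\ref{hw}) with the
same $\phi$. We can nevertheless adjust $h$ and $w$ almost independently. For
large $\omega$, a small and slowly varying field supplies $h$ and contributes
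little to $w$. A fine staircase of still smaller height supplies $w$ and
contributes little to $h$. The second mechanism is akin to the stress left
behind by high-frequency waves~\cite{Bur}.

\begin{theorem}\label{geom}
Consider a smooth metric (\ref{metric}) on the ball $r<R$.

(a) There are ground states (with arbitrary real cosmological constants) whose
functions $N$, $N'$, $Y$ converge locally uniformly to those of this metric if
and only if
\begin{equation}
p_r\ge p_\perp,\qquad N^2(\rho+p_\perp)\ge0,\qquad
\left[N^2(\rho+p_\perp)\right]'\le0.\label{adm}
\end{equation}

(b) Assume (\ref{adm}). Let $b_1<R$, $M=\mathcal M(b_1)>0$ and
$\Lambda=\mathcal L(b_1)$, and suppose that
$\mathcal L\mathcal M^2-\Lambda M^2$ takes both signs in every neighbourhood of
$b_1$. Let $b>b_1$ be such that $1-2M/r-\Lambda r^2/3>0$ on $[b_1,b]$. Then
there are smooth ground states with exactly the values $M$, $b$, $\Lambda$
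which converge to the given metric on $[0,b_1]$. If $\rho+p_\perp>2p_r$ on
$[0,b_1]$, they can be chosen with $V\ge0$.
\end{theorem}

\begin{proof}
{\em Necessity.} Along a convergent sequence, $u$, $Y$ and $S$ converge locally
uniformly. The integrated form of Eq.~(\ref{sys}) then shows that the
non-negative measures $h_j\,dr$ and $w_j\,dr$ converge weakly to $h\,dr$ and
$w\,dr$. Each $h_j$ is non-increasing, so (\ref{adm}) follows.

{\em Construction of the field.} Let $(\tau_1,\tau_2)$ range over a small
closed rectangle on which $\tau_1<\tau_2$ and $\tau_1$ lies inside the ball.
The {\em limit solution} is the given metric for $\tau\le\tau_1$, continued as
a vacuum metric. We take a rectangle on which it exists, with $Y>0$, up to
$\tau_2$. Beyond the largest value of $\tau_1$ we continue $h$ as a smooth,
non-negative, non-increasing function, which stays positive if it is positive
there.

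Choose smooth functions $v_j\ge0$, supported in $[-j,\tau_1]$, such that
$v_j^2$ tends in $L^1(e^{-2\tau}d\tau)$ to $w$ cut off at $\tau_1$. Let
$\eta_j$ be $v_j$ times a smooth non-negative periodic function of mean square
one. If this function is concentrated on a small fraction of its period, its
mean is small. Taking the period short as well, we can arrange that
\begin{equation}
\int\eta_j\,d\tau\le j^{-2},\qquad
\Big|\int_{-\infty}^\tau e^{-2s}(\eta_j^2-v_j^2)\,ds\Big|\le j^{-1}
\quad\text{for all }\tau.
\end{equation}
Next choose a smooth positive function $\kappa_j$ with
\begin{equation}
\kappa_j=\frac{e^{2\tau}}{j}\quad(\tau\le\tau_1),\qquad
\kappa_j=j+\frac1{(\tau_2-\tau)^2}\quad(\tau_1+j^{-1}\le\tau<\tau_2),
\end{equation}
and $\kappa_j=O(j)$ in between. All these choices can be made continuously in
$(\tau_1,\tau_2)$, with uniform estimates. We set $\omega_j=j$ and
\begin{equation}
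\phi_j=\frac{\sqrt{h+1/j}}{j}\,\exp\Big(-\int_{-\infty}^\tau\kappa_j\,ds\Big)
+\int_\tau^\infty\eta_j\,ds\qquad(\tau<\tau_2),\label{phi}
\end{equation}
with $\phi_j=0$ for $\tau\ge\tau_2$. This function is smooth. It has
$\dot\phi_j<0$ for $\tau<\tau_2$, and $d\phi_j/d\xi<0$ at the centre.

Now $\omega_j^2\phi_j^2$ tends to $h$ uniformly for $\tau\le\tau_1$, and
boundedly to zero for $\tau>\tau_1$. The derivative of the first term of
Eq.~(\ref{phi}) has norm $O(j^{-1/2})$ in $L^2(e^{-2\tau}d\tau)$. By the
Cauchy-Schwarz inequality, the primitive of $e^{-2\tau}\dot\phi_j^2$ thus tends
uniformly to that of the limit solution. We solve Eq.~(\ref{sys}) with the
sources (\ref{hw}) and the constant $a_0$ of the given metric. By
Lemma~\ref{cont} the solutions are smooth and converge to the limit solution,
uniformly on the rectangle.

Let $M_j$ and $\Lambda_j$ be the values of $\mathcal M$ and $\mathcal L$ at
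$\tau_2$, and define $V$ by Eq.~(\ref{V}) with $\Lambda=\Lambda_j$. It is smooth
for $\phi>0$, up to and including the central value, and we extend it smoothly
to larger $\phi$. By Eqs.~(\ref{V}) and (\ref{KG}), both $V$ and $dV/d\phi$
tend to zero with $\phi$. We have thus obtained ground states. Letting $\tau_1$
approach the boundary of the ball and taking a diagonal sequence proves (a).

{\em Exact mass and radius.} For (b), consider the continuous map
\[
(\tau_1,\tau_2)\mapsto
\big(\Lambda_jM_j^2-\Lambda M^2,\ r(\tau_2)/M_j-b/M\big).
\]
As $j\to\infty$, its first component tends to
$\mathcal L\mathcal M^2-\Lambda M^2$ evaluated at $\tau_1$. We choose the
$\tau_1$-interval near $\tau(b_1)$, so that this has opposite signs at the two
ends. We choose the $\tau_2$-interval around the point where the vacuum
continuation from $b_1$ has $r=b$. If the $\tau_1$-interval is short, the limit
of the second component has opposite signs on the other two sides of the
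rectangle.

The same signs hold for large $j$. By the Poincar\'e-Miranda
theorem~\cite{Mir}, a continuous map with these signs has a zero. A rescaling
of lengths then gives exactly $M$, $b$ and $\Lambda$. Convergence on $[0,b_1]$
follows on shrinking the $\tau_1$-interval.

{\em Sign of the potential.} Put $D=P+w$, so that $r^2V=D-r^2p_r$. For
$\tau\le\tau_1$ we have $V\ge P/r^2-p_r$. For a short $\tau_1$-interval and
large $j$, this is uniformly close to the positive quantity
$(\rho+p_\perp)/2-p_r$ of the given metric. For
$\tau_1\le\tau\le\tau_1+1/j$, $P$ stays above a positive constant while
$p_r\to0$.

For larger $\tau$ we have $\dot\phi_j=-\tilde\kappa\phi_j$, with
$\tilde\kappa=\kappa_j+O(1)$ and $\dot{\tilde\kappa}=O(\kappa_j^{3/2})$. Hence
$D=\phi_j^2(j^2S^2+\tilde\kappa^2)$ satisfies
\[
\dot D/D\le-2\kappa_j+O(\kappa_j^{1/2})\le-j.
\]
Eq.~(\ref{tov}) gives $|\dot p_r|\le{\rm const}\cdot D$, and $p_r(\tau_2)=0$.
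It follows that $r^2|p_r|\le{\rm const}\cdot D/j<D$. Thus $V>0$ throughout the
star, and its extension may be taken positive.\qed
\end{proof}

\subsection{Inequalities valid for every potential}

Write $x=(u,Y,P)$ and
\[
f(x)=(f_u,f_Y,f_P)=(1+u^2-2uY-2P,\ Y^2-uY-P,\ 2uP).
\]
We call a left-continuous curve with $Y>0$ and $P\ge0$ a {\em path} if
\begin{equation}
dx=f(x)\,d\tau-(0,dA,dB),\qquad A,\,B\ \text{non-decreasing}.\label{path}
\end{equation}
Jumps are allowed. A path is {\em regular} if it tends to $(1,1,0)$ as
$\tau\to-\infty$. A ground state is a regular path with $dA=w\,d\tau$ and
$dB=-S^2dh$. Neither $V$ nor $\Lambda$ appears in Eq.~(\ref{path}).

A regular solution with $w=0$ and constant $h>0$ will be called {\em stiff}.
For such a solution Eq.~(\ref{tov}) shows that $(P-\Pi)/r^2$ is constant, which
is the equation of state $p=\rho-\rho_0$. Thus, for $\ell<1$, $C(\ell)$ is the
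supremum of $\mathcal M/r$ over the points of stiff solutions at which
$\Pi=-\ell$.

The main tool is the function
\begin{equation}
\Xi=1-\max(u,0)\,Y-\gamma P,\qquad \gamma=\min\{1,\max(0,2-u/Y)\}.
\end{equation}

\begin{lemma}\label{inv}
Along any path:

(i) the pair of inequalities $\Xi\ge0$, $u\ge-1$ persists once it holds, and it
holds on every regular path;

(ii) if $\Xi\ge0$, the inequality $Y<u$ persists once it holds;

(iii) $\Pi/r^2$ is non-increasing as long as $Y\ge u$.
\end{lemma}

\begin{proof}
The function $\Xi$ is locally Lipschitz and non-increasing in $Y$ and in $P$,
so $dA$ and $dB$ can only raise it. Its derivative along $f$ is
\begin{equation}
\begin{cases}
-2uP,&u\le0,\\
-Y\Xi+P(Y-u),&0\le u\le Y,\\
-(Y-P/Y)\,\Xi+4uP(u-Y)/Y,&Y\le u\le2Y,\\
-Y\Xi+P(u+2Y),&u\ge2Y.
\end{cases}
\end{equation}
Hence $d\Xi\ge-\nu\,\Xi\,d\tau$ with a locally bounded coefficient $\nu$, and
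$\Xi\ge0$ persists. On a regular path $\nu\to1$ and $\Xi\to0$ as
$\tau\to-\infty$, so integration from $-\infty$ gives $\Xi\ge0$. At $u=-1$ we
then have $P\le1$ and $\dot u=2+2Y-2P>0$. This proves (i).

For $Y\le u$ we have $1-uY-P=\Xi-(1-\gamma)P\ge P(Y-u)/Y$. Therefore
\begin{equation}
f_Y-f_u=(u+Y)(Y-u)-(1-uY-P)\le(u+Y-P/Y)(Y-u).\label{trap}
\end{equation}
Since $dA$ can only lower $Y-u$, this proves (ii). Part (iii) follows from
Eq.~(\ref{tov}) and $\partial\Pi/\partial Y=6Y-2u>0$.\qed
\end{proof}

Suppose that a path with $\Xi\ge0$ and $u\ge-1$ ends at a point with $u<0$ and
$\Pi\ge-\ell$, where $0\le\ell<1$. By Lemma~\ref{inv}, at all earlier times
\begin{equation}
Y\ge u,\qquad P\le1-\max(u,0)\,Y,\qquad |u|\le1,\qquad \Pi\ge-\ell.
\label{box}
\end{equation}
In particular $3Y^2+2Y\ge1-\ell$, so $Y$ is bounded away from zero.

We shall also use the function $E=(1+u^2)/P+2\ln P$, whose only minimum is at
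$u=0$, $P=1/2$. When $B$ is constant,
\begin{equation}
\dot E=-4u^2Y/P\le0.\label{lyap}
\end{equation}

\subsection{The most compact configuration}

At the surface $uY=1-3M/b$, so a very compact star must reach a negative value
of $u$. We now show that nothing reaches a lower value than a stiff solution.
The argument is of Pontryagin type, as in Refs.~\cite{RR,FSYN,SL}, but the
anisotropy is a second control and the density may have either sign.

\begin{proposition}\label{opt}
Let $0\le\ell<1$. If a regular path reaches a point with $u=u_0<0$ and
$\Pi\ge-\ell$, then some stiff solution reaches a point with $u\le u_0$ and
$\Pi=-\ell$.
\end{proposition}

\begin{proof}
{\em Step 1: a minimizer.} Choose $K$ larger than $2$, than $1/(2|u_0|)$, and
than the supremum of $Y$ on the given path up to that point. Consider all paths
on $(-\infty,0]$, regular or not, with
\[
\Xi\ge0,\qquad u\ge-1,\qquad Y\le K,\qquad u(0)\le u_0,\qquad \Pi(0)\ge-\ell.
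\]
This class is not empty. By (\ref{box}) its members lie in a fixed compact set,
so the increments of $A$ and $B$ are locally uniformly bounded. Helly's
selection theorem then gives a member that minimizes $u(0)$.

On this minimizer $u(\tau)\ge u(0)$ for all $\tau$, since otherwise we could
stop earlier. Hence $f_u\le0$ at $\tau=0$, that is, $2P\ge1+u^2+2|u|Y$. As
$P\le1$, this gives $Y(0)<K$. It also gives $P(0)>1/2$, and so $P>0$ at all
times. Let $\tau_*<0$ be the last time at which $Y=K$, or $-\infty$ if there is
none. The function $Y$ is upper semicontinuous, so it stays away from $K$ on
compact subintervals of $(\tau_*,0]$.

{\em Step 2: variations.} On such a subinterval we may do any of the following:
multiply $f$ by $1+\varepsilon q(\tau)$, with $q$ of either sign, and
reparametrize; add a small point mass to $dA$ or $dB$; or reduce $dA$ or $dB$
by a small fraction. If $\tau_*$ is finite, we may also reduce an atom of $dA$
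at $\tau_*$. We may add a point mass to $dA$ shortly before $\tau_*$ too,
because this lowers $Y$ until $\tau_*$ has been passed. The perturbed paths
keep $0<Y\le K$ and $P>0$, and by Lemma~\ref{inv} they keep $\Xi\ge0$ and
$u\ge-1$.

The first-order displacements of $x(0)$ produced by positive combinations of
these variations form a convex cone. By minimality it contains no vector with
$\delta u<0$ and $\delta\Pi>0$. Some non-zero covector $\lambda(0)$ is
therefore non-positive on it. If $\Pi(0)>-\ell$, the cone contains no vector
with $\delta u<0$, and we may take $\lambda(0)=(-1,0,0)$. We transport
$\lambda$ backwards by the adjoint equations
\begin{equation}
\begin{aligned}
\dot\lambda_u&=2(Y-u)\lambda_u+Y\lambda_Y-2P\lambda_P,\\
\dot\lambda_Y&=2u\lambda_u-(2Y-u)\lambda_Y,\\
\dot\lambda_P&=2\lambda_u+\lambda_Y-2u\lambda_P.
\end{aligned}\label{adj}
\end{equation}
Then $\lambda$ is locally Lipschitz and never vanishes. The variations above
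give
\begin{equation}
\lambda\cdot f=0\ \text{ a.e.},\qquad\lambda_Y\ge0,\qquad\lambda_P\ge0
\qquad\text{on }(\tau_*,0),\label{pmp}
\end{equation}
and $\lambda_Y\ge0$ also just before $\tau_*$. Moreover, $\lambda_Y=0$ on the
support of $dA$ in $[\tau_*,0)$, and $\lambda_P=0$ on the support of $dB$ in
$(\tau_*,0)$.

The choice $\lambda(0)=(-1,0,0)$ would give $\dot\lambda_Y(0)=-2u(0)>0$, and
hence $\lambda_Y<0$ just before $\tau=0$. We conclude that $\Pi(0)=-\ell$.

{\em Step 3: $B$ is constant on $(\tau_*,0)$.} Suppose that
$\lambda_P(\tau_0)=0$ in this interval. This is a minimum of a $C^1$ function,
so $\lambda_Y=-2\lambda_u$ at $\tau_0$. Since $\lambda\ne0$, we have
$\lambda_Y>0$. Then $A$ is constant near $\tau_0$, and $Y$ is continuous there.

At $\tau_0$ the condition $\lambda\cdot f=0$ reduces to $2Y^2=1+u^2$. By
(\ref{box}) and $P>0$ we have $u<1$, so this implies $Y>u$. Eq.~(\ref{adj})
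gives, almost everywhere,
\[
\ddot\lambda_P=(4Y-2u)\lambda_u+u\lambda_Y-4P\lambda_P
-2\frac{d}{d\tau}(u\lambda_P).
\]
As $\tau\to\tau_0$ this tends to $-2(Y-u)\lambda_Y<0$. Hence $\lambda_P$ is
negative nearby, contradicting (\ref{pmp}). Thus $\lambda_P>0$, and $B$ is
constant.

{\em Step 4: $A$ is constant on $[\tau_*,0)$.} Suppose that
$\lambda_Y(\tau_0)=0$, where $\tau_0=\tau_*$ is allowed if $\tau_*$ is finite.
This is a two-sided minimum, so $u\lambda_u=0$ at $\tau_0$. Let $P_+>0$ be the
right limit of $P$. The right limit of $\lambda\cdot f=0$ reads
\[
\lambda_uf_u+2uP_+\lambda_P=0.
\]
If $u\ne0$, these two relations force $\lambda=0$. So $u=0$ and
$\lambda_u(1-2P_+)=0$.

If $P_+=1/2$, Step 3 and uniqueness for the $u$ and $P$ equations give
$u\equiv0$ after $\tau_0$, which is false. Hence $\lambda_u=0$ and
$\lambda_P>0$. By Eq.~(\ref{adj}), $\lambda_u$ then has the sign of
$\tau_0-\tau$ nearby. There are two cases.
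\begin{itemize}
\item If $P_+<1/2$, then $u>0$ and $u\lambda_u<0$ just after $\tau_0$. So
$\lambda_Y<0$ there.
\item If $P_+>1/2$, then $P>1/2$ just before $\tau_0$ as well, since $P$ can
only jump down. There $u>0$ and $u\lambda_u>0$, so $\lambda_Y$ rises to zero
from negative values.
\end{itemize}
Both are impossible. Thus $\lambda_Y>0$, and $A$ is constant.

At $Y=K$ we have $f_Y\ge K^2-K-1>0$. If $\tau_*$ were finite, $Y$ would
therefore exceed $K$ just after it. So $\tau_*=-\infty$, and the minimizer
solves $\dot x=f(x)$ on the whole half-line.

{\em Step 5: the centre.} By Eq.~(\ref{lyap}), $E$ has a limit as
$\tau\to-\infty$. If the limit were finite, every orbit in the backward limit
set would have $u\equiv0$, and hence $P\equiv1/2$. The limit would then be the
minimum of $E$, which forces $u\equiv0$ on the minimizer. This is false, so
$E\to\infty$ and $P\to0$.

The orbits in the backward limit set are then bounded for all $\tau$, with
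$P=0$ and $Y$ bounded away from zero. On them $d(1-uY)/d\tau=-Y(1-uY)$, so
boundedness requires $uY=1$. Together with $Y\ge u$ this gives $Y\ge1$ and
$\dot Y=Y^2-1$, whence $Y=u=1$.

The minimizer therefore comes from $(1,1,0)$. The linearization of $f$ there is
diagonalizable, with eigenvalues $2$, $2$ and $-1$. So the minimizer leaves
this point at the rate $e^{2\tau}$, and it solves Eq.~(\ref{centre}) with $w=0$
and constant $h>0$. It is a stiff solution.\qed
\end{proof}

\subsection{Range of mass and radius}

\begin{theorem}\label{range}
Let $\Lambda\ge0$, $b>0$ and $\ell=\Lambda b^2$. There is a potential
possessing a ground state of mass $M$ and radius $b$ if and only if
(\ref{main}) holds. In that case the ground state can be chosen smooth, with
$V\ge0$. For $0\le\ell<1$,
\begin{equation}
\frac13<C(\ell)\le\frac29\left(1+\sqrt{1-\frac{3\ell}{4}}\right).\label{Cb}
\end{equation}
\end{theorem}

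\begin{proof}
At a surface with $\Pi=-\ell$ we have
\begin{equation}
u=\frac{3Y^2-1+\ell}{2Y},\qquad
\frac Mb=\frac{1-uY}{3}=\frac12\Big(1-Y^2-\frac\ell3\Big).\label{surf}
\end{equation}
For fixed $\ell<1$, $M/b$ is thus a strictly decreasing function of $u$, equal
to $1/3$ at $u=0$. The inequality $u\ge-1$ of Lemma~\ref{inv} gives the upper
bound in (\ref{Cb}).

For the lower bound, take the stiff solution with $a_0=-h/2$. It has $\Pi=P$,
which corresponds to $p=\rho$. From $\Pi>0$ and $uY\le1$ we get $Y>u$, and hence
$P\le1$ and $|u|\le1$. Then $1\le3Y^2-2uY\le2$, so the solution exists for all
$\tau$, with $Y$ bounded above and away from zero. By Eq.~(\ref{lyap}) it tends
to the point $u=0$, $P=Y^2=1/2$. On the surface $\Pi=P$ the linearization at
this point is
\[
\delta\dot u=-\sqrt2\,\delta u-2\,\delta P,\qquad \delta\dot P=\delta u.
\]
Its eigenvalues are not real, so $u$ takes negative values, while $\Pi>0$.
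Proposition~\ref{opt} now gives $C(\ell)>1/3$.

{\em Necessity.} We have seen that $M>0$. Since $Y(b)>0$, we also have $\ell<3$
and $M/b<(1-\ell/3)/2$. This settles the case $\ell\ge1$. For $\ell<1$ we need
only consider $M/b>1/3$, that is, $u(b)<0$. Since $P\to0$ at the surface, $u$ is
increasing there. A little further in we therefore have $u<u(b)$, and
$\Pi\ge-\ell$ by (\ref{box}). Proposition~\ref{opt} and Eq.~(\ref{surf}) give a
stiff sphere with the same $\ell$ and a strictly larger compactness. Hence
$M/b<C(\ell)$.

{\em Sufficiency.} Assume (\ref{main}). A stiff solution satisfies
(\ref{adm}), so we look for one to which Theorem~\ref{geom}(b) applies.

If $\Lambda=0$, take a stiff sphere of compactness greater than both $M/b$ and
$1/3$, and scale it to mass $M$. Its radius $b_1$ is less than $b$. By
Eq.~(\ref{tov}), $\mathcal L$ increases strictly through zero at $b_1$, as
required.

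If $\Lambda>0$, we choose a stiff sphere with surface value $\Pi=-\ell'$ and
compactness $C'>1/3$, such that
\[
\ell'<1,\qquad\ell'\le\ell,\qquad\ell'C'^2>\Lambda M^2.
\]
For $\ell<1$ we take $\ell'=\ell$ and $C'>M/b$. For $\ell\ge1$ we have
$\Lambda M^2<\ell(1-\ell/3)^2/4\le1/9$, and it is enough to take $\ell'$ close
to $1$.

Along this sphere $\mathcal L\mathcal M^2$ is an analytic function of $\tau$.
It tends to zero at the centre and equals $\ell'C'^2$ at the surface. Hence
$\mathcal L\mathcal M^2-\Lambda M^2$ changes sign at some interior radius
$b_1$. We scale lengths so that $\mathcal M(b_1)=M$, and then
$\mathcal L(b_1)=\Lambda$. By Lemma~\ref{inv}(iii), $\mathcal L$ is
non-decreasing. So $\Lambda b_1^2<\ell'\le\ell$, which gives $b_1<b$.

In both cases the concave function $r-2M-\Lambda r^3/3$ is positive at $b_1$
and at $b$, and so it is positive between them. Finally,
$\rho+p_\perp-2p_r=\rho-p$ is constant on a stiff solution and equals
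$2P/r^2>0$ at $b_1$. Theorem~\ref{geom}(b) gives the required ground state,
with $V\ge0$.\qed
\end{proof}

\section{Discussion}

Theorems~\ref{geom} and \ref{range} determine how far a boson star can be
prescribed in advance. Their main consequences are the following.

\begin{itemize}
\item {\bf The earlier models:} All the pairs $(M,b)$ tabulated in
Ref.~\cite{SKM}, from planetary to galactic masses, have $M/b<1/4$ and
$\Lambda b^2\ll1$. Each of them is therefore realized by an exact ground state
with $V\ge0$, whose field goes smoothly to zero at $r=b$. The Vaidya-Tikekar
metrics used there are never exact solutions (Proposition~\ref{nogo}). They are
limits of exact solutions precisely when $N^2(\rho+p_\perp)$ is non-negative
and non-increasing.

\item {\bf Freedom in the potential:} For fixed $M$, $b$ and $\Lambda$, our
construction works for arbitrarily large frequencies. The mass and radius of a
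star thus do not determine the self-interaction. Particle masses inferred from
them reflect the form assumed for $V$.

\item {\bf Size of the allowed range:} The numerical result of
Ref.~\cite{FSYN} for the linear equation of state gives $C(0)\simeq0.3636$. We
quote this value and do not use it in the proofs. The upper bound in
(\ref{Cb}) has the form known for fluids of non-increasing
density~\cite{Boh}. Both bounds in (\ref{Cb}) tend to $1/3$ as
$\Lambda b^2\to1$, where the two horizons of the exterior merge.

\item {\bf Negative potentials:} Allowing $V<0$ adds no new pair $(M,b)$ for any
$\Lambda\ge0$. In contrast with the fluid models of Ref.~\cite{ABGP}, a scalar
ground state cannot approach black hole compactness by means of an anti-de
Sitter core.

\item {\bf Stars without a surface:} If $dV/d\phi$ is Lipschitz at $\phi=0$, then
$\phi=\phi'=0$ at the surface forces $\phi\equiv0$. This is why we admit
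potentials that are only $C^1$ there, and why a polynomial potential in
$|\Phi|^2$ gives no sharp radius. The bound still applies to such potentials.
Let $\Lambda=0$ and let $\phi$ be positive and non-increasing, with
$(u,Y,P)\to(1,1,0)$ and $p_r\to0$ at infinity. Eq.~(\ref{trap}) then excludes
$Y<u$, so $\Pi\ge0$ everywhere. Proposition~\ref{opt} gives
$m(r)/r=(1-Y^2)/2\le C(0)$ at every radius, for a potential of any sign.
\end{itemize}

In conclusion, the programme of prescribing $M$ and $b$ and then finding the
potential can be carried out exactly in the range (\ref{main}), and nowhere
else. The solutions are defined by the explicit profile (\ref{phi}) and the
system (\ref{sys}); we do not obtain their metrics in closed form. The
potentials are adapted to the individual star and can have very steep features.
We make no claim that the stars are stable. The proof of the bound uses the
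monotonicity of $\phi$, so radially excited states and shells are not covered.
Finding the allowed range for these, and the part of (\ref{main}) that is
filled by stable stars, remains open.

\end{document}
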